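# The inertial proximal point method: last-iterate rates, the endpoint 1/3, and a sharp condition on the inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Ma and Yang proved that the inertial proximal point method converges, with an $o(1/N)$ rate for the best squared residual, if the inertial parameters are nondecreasing and bounded by some $\alpha<1/3$. We prove this rate for the last iterate, with arbitrary inertial parameters in $[0,\alpha]$ and arbitrary step sizes in a compact subinterval of $(0,\infty)$. Convergence persists for arbitrary parameters in $[0,1/3]$, where the sharp rate exponent becomes $1/2$. For general inertial sequences we give a spectral condition that is sufficient and, apart from its boundary case, necessary for convergence. For constant parameters we determine the worst-case residual asymptotically, including the constant.

## 1. Setting and results

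Let $\mathcal H$ be a real Hilbert space with inner product $(\cdot|\cdot)$. Let $G,H$ be bounded, self-adjoint and positive semidefinite, with $G+H\succeq cI$ for some $c>0$. Let $T$ be maximal monotone, with $Z=T^{-1}(0)\ne\emptyset$ and
$$(u-u'\,|\,x-x')\ge (x-x'\,|\,H(x-x'))\qquad(u\in Tx,\ u'\in Tx').$$
Given $x_{-1}=x_0$, steps $\lambda_k>0$ and parameters $0\le\alpha_k\le\alpha<1$, the method is
$$y_k=x_k+\alpha_k(x_k-x_{k-1}),\qquad 0\in\lambda_kTx_{k+1}+G(x_{k+1}-y_k).\tag{1}$$
It is well defined because $\lambda_kT+G$ is maximal and strongly monotone. The mixed variational inequality of [5], with $F$ continuous, is the case $T=\partial\theta+N_\Omega+F$.

**Throughout, $\langle a,b\rangle=(a|Gb)$ and $\|\cdot\|$ is the associated seminorm.** Fix $z\in Z$ and put
$$R=\|x_0-z\|,\qquad d_k=x_k-x_{k-1},\qquad r_{k+1}=y_k-x_{k+1},\qquad g_{k+1}=r_{k+1}/\lambda_k .$$
The quantity $\|r_N\|^2$ is the residual used in [5]. Since $Gg_k\in Tx_k$,
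$$\langle g_k,x_k-z\rangle\ge0,\qquad \langle g_i-g_j,x_i-x_j\rangle\ge0\qquad(i,j,k\ge1).\tag{2}$$

### Previous results

Alvarez and Attouch [1] proved weak convergence for $G=I$, $\inf\lambda_k>0$ and nondecreasing $\alpha_k\le\alpha<1/3$. Chen, Ma and Yang [5, Theorem 2] allowed semidefinite $G$ and proved
$$\min_{1\le k\le N}\|r_k\|^2\le\Big(1+\frac2{1-3\alpha}\Big)\frac{R^2}N,\qquad \min_{1\le k\le N}\|r_k\|^2=o(1/N).$$

The strongest related results that I know are the following.

- **Conditions on the inertia.** Attouch and Cabot [2] gave a sufficient condition that does not require monotone $\alpha_k$. For constant inertia it reads $\alpha<1/3$. I regard convergence for non-monotone sequences with $\sup\alpha_k<1/3$ as known from their work. Decreasing sequences are also treated in [11]. If every second $\alpha_k$ is zero, the others may be as large as $1$ [12, 8].
- **Rates with inertia.** Maulén, Fierro and Peypouquet [10] obtained an $O(1/N)$ bound for inertial Krasnoselskii–Mann iterations, again for the best iterate and nondecreasing $\alpha_k$. At the boundary of their parameter range they prove that an energy decreases. Their convergence theorem and rate require strict inequality.
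- **Rates without inertia.** For $\alpha_k\equiv0$, Brézis and Lions [4] proved $\|g_N\|^2\le R^2/\sum_{k<N}\lambda_k^2$. For constant steps, Gu and Yang [7] found the exact worst case $\|r_N\|^2=\frac1N(1-\frac1N)^{N-1}R^2$.
- **Other algorithms.** Methods with correction terms or a second extrapolation achieve squared residual $O(N^{-2})$ [9, 3, 13]. They are not instances of (1).

### New results

**Theorem 1.** Let $\alpha_k\in[0,\alpha]$ be arbitrary, where $\alpha\le1/3$.

(a) If $\inf\lambda_k>0$, then $x_k$ converges weakly to a point of $Z$.

(b) For all positive steps and every $N\ge1$,
$$\|r_N\|^2\le 900\,R^2\,\frac{\max_{k<N}\lambda_k^2}{\sum_{k<N}\lambda_k^2}\,\min\Big\{\frac{1-\alpha}{1-3\alpha},\ 2\sqrt{N+1}\Big\},$$
where the first entry of the minimum is $+\infty$ if $\alpha=1/3$. If $0<\inf\lambda_k\le\sup\lambda_k<\infty$, then
$$\|r_N\|^2=o(N^{-1})\quad(\alpha<1/3),\qquad \|r_N\|^2=o(N^{-1/2})\quad(\alpha=1/3).$$

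(c) For every such choice of parameters and every $N$, there is a problem in $\mathbb R^2$ with $R=1$ and
$$\|r_N\|^2\ge\frac{\lambda_{N-1}^2}{18\sum_{k<N}\lambda_k^2}.$$

Part (c) with $\lambda_k=2^k$ shows that $\inf\lambda_k>0$ alone cannot give a uniform last-iterate rate. No relation between successive parameters is assumed, so they may be chosen by any adaptive rule. The theorem applies in particular to the inertial linearized ADMM of [5], which is (1) with $\lambda_k=1$ and $G\succ0$.

For a general sequence $0\le\alpha_k\le\alpha<1$, define
$$s_k=\alpha_k+\alpha_k\alpha_{k+1}+\alpha_k\alpha_{k+1}\alpha_{k+2}+\cdots\ \le\ \sigma:=\frac{\alpha}{1-\alpha},$$
$$\rho_m=\sup\Big\{2\sum_{k\ge m}s_k\xi_k\xi_{k+1}:\ \sum_{k\ge m}\xi_k^2=1\Big\},\qquad \rho_\infty=\lim_{m\to\infty}\rho_m .$$
The numbers $\rho_m\le2\sigma$ are nonincreasing. Their limit is the essential norm of the Jacobi matrix with zero diagonal and off-diagonal entries $s_k$.

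**Theorem 2.**

(a) If $\rho_\infty<1$ and $\inf\lambda_k>0$, then $x_k$ converges weakly to a point of $Z$. If also $\sup\lambda_k<\infty$, then $\|r_N\|^2=o(1/N)$.

(b) If $\rho_\infty>1$, there are steps $\lambda_k\ge1$, a bounded skew-adjoint operator $T$ on $\ell^2$, and a starting point for which (1), with $G=I$, is unbounded.

For constant inertia, $\rho_\infty=2\alpha/(1-\alpha)$. For the periodic pattern $(0,a)$, $\rho_\infty=a$. So one criterion gives both classical thresholds, $1/3$ and $1$. For the pattern $(0,a,a)$ we get $\rho_\infty=a\sqrt{1+(1+a)^2}$, and the threshold is the root $0.5436\ldots$ of $a+a^2+a^3=1$.

Finally, for $\alpha_k\equiv\alpha$ and constant steps, let $W_N(\alpha)$ be the supremum of $\|r_N\|^2$ over all problems with $R\le1$.

**Theorem 3.** Let $\phi(u)=(1-2\sigma)u+\sigma u^2$. Uniformly in $\alpha\in[0,1/3]$,
$$W_N(\alpha)=\big(1+O(N^{-1/5})\big)\,(1-\alpha)^2\max_{u\ge0}\,u\,e^{-N\phi(u)} .$$
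In particular,
$$W_N(\alpha)\sim\frac{(1-\alpha)^3}{e\,(1-3\alpha)\,N}\quad(\alpha<1/3\text{ fixed}),\qquad W_N(1/3)\sim\frac4{9\sqrt{eN}} .$$

Thus both exponents in Theorem 1(b) are optimal. Since $(1-\alpha)^3>1-3\alpha$ for $0<\alpha<1/3$, constant inertia strictly worsens the asymptotic worst case. For the value $\alpha=0.28$ used in the experiments of [5], the factor is about $2.33$.

The main new tool is Proposition 5, which replaces the monotonicity of the residual used in the non-inertial theory.

## 2. An energy identity

For a scalar or vector sequence $v$ with increments $\delta_k=v_k-v_{k-1}$, put
$$(Dv)_k=\frac{\delta_k-\alpha_{k-1}\delta_{k-1}}{\lambda_{k-1}}.$$
Then $Dx=-g$. For a horizon $N$, define
$$s^N_N=0,\qquad s^N_k=\alpha_k(1+s^N_{k+1})\quad(k<N),\qquad \mu_k=\lambda_{k-1}(1+s_k^N).$$
These are finite-horizon versions of the weights in [2], and $s_k^N\uparrow s_k$ as $N\to\infty$. Put
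$$Q_{m,N}(\delta)=\sum_{k=m}^N\|\delta_k\|^2-2\sum_{k=m}^{N-1}s_k^N\langle\delta_k,\delta_{k+1}\rangle .$$
By Cauchy–Schwarz, $Q_{m,N}(\delta)\ge(1-\rho_m)\sum_{k=m}^N\|\delta_k\|^2$.

**Lemma 4.** For $0\le m<N$ and any $v_{m-1},\dots,v_N$,
$$\sum_{k=m+1}^N\mu_k(Dv)_k=v_N-v_m-s_m^N\delta_m,\tag{3}$$
$$\|v_N\|^2+Q_{m,N}(\delta)=\|v_m\|^2+2s_m^N\langle v_m,\delta_m\rangle+\|\delta_m\|^2+2\sum_{k=m+1}^N\mu_k\langle (Dv)_k,v_k\rangle.\tag{4}$$

*Proof.* We have $\mu_k(Dv)_k=\delta_k+s_k^N\delta_k-s_{k-1}^N\delta_{k-1}$, which sums to (3). Taking the inner product with $2v_k$ gives
$$\|v_k\|^2-\|v_{k-1}\|^2+\|\delta_k\|^2+2s^N_k\langle\delta_k,v_k\rangle-2s^N_{k-1}\langle\delta_{k-1},v_{k-1}\rangle-2s^N_{k-1}\langle\delta_{k-1},\delta_k\rangle,$$
which sums to (4). ∎

Apply (4) to $v_k=x_k-z$ and use (2). This gives
$$\|x_N-z\|^2+Q_{m,N}(d)\le\|x_m-z\|^2+2\sigma\|x_m-z\|\,\|d_m\|+\|d_m\|^2.\tag{5}$$
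Since $d_0=0$, the case $m=0$ reads
$$\|x_N-z\|^2+Q_{1,N}(d)\le R^2.\tag{6}$$
Equality holds in (6) when $T$ is linear and skew-adjoint and $z=0$.

## 3. The residual is almost monotone

**Proposition 5.** Let $1\le m\le N$, $\rho_m\le1$ and $\Lambda=\max_{k<N}\lambda_k$. Then
$$\|r_N\|\le C_\alpha\big(\|d_m\|+\Lambda\|g_m\|\big),$$
where $C_\alpha$ depends only on $\alpha$. If $\alpha\le1/3$, then
$$\|r_N\|\le6\|d_m\|+18\Lambda\|g_m\|.\tag{7}$$

The proof adds the monotonicity inequalities for all pairs of iterates, in the spirit of Zames–Falb multipliers [14]. The weights come from a resolvent of $D$, so they adapt to arbitrarily varying parameters.

*Proof.* The case $m=N$ is trivial, so let $m<N$. Since $\alpha$ is only an upper bound, we may assume $\alpha\ge1/3$. Set
$$h=\frac{(1-\alpha)^2}{4\alpha},\qquad \varepsilon=\frac h\Lambda,\qquad \nu=\frac{1+\alpha}{2\alpha}.$$
Sums over $k$ run over $m<k\le N$.

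*Step 1: a positivity principle.* Let $m\le j\le N$, and let a scalar sequence $b$ satisfy $((D+\varepsilon)b)_k=0$ for $j<k\le N$. We claim that
$$b_j\ge0\ \text{ and }\ b_{j-1}\le\nu b_j\quad\Longrightarrow\quad b_k\ge0\ \text{ for }j\le k\le N.\tag{8}$$
Indeed, if $j<N$,
$$(1+\varepsilon\lambda_j)b_{j+1}=b_j+\alpha_j(b_j-b_{j-1})\ge\big(1-\alpha(\nu-1)\big)b_j=\tfrac{1+\alpha}2\,b_j .$$
Since $1+\varepsilon\lambda_j\le1+h=(1+\alpha)^2/(4\alpha)$, we get $b_{j+1}\ge b_j/\nu$. The hypothesis therefore holds at $j+1$, and (8) follows by induction.

*Step 2: a filter.* For $f=(f_m,\dots,f_N)$, define $Pf=u$ by
$$u_{m-1}=u_m=f_m,\qquad ((D+\varepsilon)u)_k=\varepsilon f_k\quad(m<k\le N).$$
As a matrix indexed by $m,\dots,N$, $P$ is lower triangular, has positive diagonal, and satisfies $P\mathbf 1=\mathbf 1$. Applying (8) to each column shows that all its entries are nonnegative.

Let $i>m$ and let $p=Pe_i$ be the $i$th column. Then $p_{m-1}=p_m=0$ and $Dp=\varepsilon(e_i-p)$. Since $\rho_m\le1$, identity (4) gives $\sum_k\mu_k(Dp)_kp_k\ge0$. That is,
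$$\sum_k\mu_kP_{ki}^2\le\mu_iP_{ii}.\tag{9}$$

Now let $m\le j<i$ and put $c_k=P_{ij}P_{ki}-P_{ii}P_{kj}$. This sequence satisfies $((D+\varepsilon)c)_k=0$ for $k>i$, with $c_i=0$ and $c_{i-1}\le0$. By (8), $c_k\ge0$ for $k\ge i$. Multiply by $\mu_kP_{ki}$, sum over $k\ge i$, use (9), and divide by $P_{ii}$. The result is
$$\sum_k\mu_kP_{ki}P_{kj}\le\mu_iP_{ij}.\tag{10}$$

*Step 3: adding the monotonicity inequalities.* Define
$$L_{ij}=\sum_k\mu_k(I-P)_{ki}(I-P)_{kj}\qquad(m\le i,j\le N).$$
This matrix is symmetric and has zero row sums. For $j<i$, (10) gives $L_{ij}=-\mu_iP_{ij}+\sum_k\mu_kP_{ki}P_{kj}\le0$. Hence, by (2),
$$\sum_k\mu_k\big\langle (g-Pg)_k,(x-Px)_k\big\rangle=\sum_{j<i}(-L_{ij})\langle g_i-g_j,x_i-x_j\rangle\ge0.\tag{11}$$

*Step 4: the estimate.* On the indices $m-1,\dots,N$, put $v=x-Px$ and $b=Pg+\varepsilon v$. The initial values are
$$v_{m-1}=-d_m,\quad v_m=0,\qquad b_{m-1}=g_m-\varepsilon d_m,\quad b_m=g_m.$$
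At the indices $k>m$ we have
$$(D+\varepsilon)v=-g,\qquad (D+\varepsilon)b=0,\qquad g-Pg=-Dv-b.$$
Thus (11) says that $\sum_k\mu_k\langle(Dv)_k,v_k\rangle\le-\sum_k\mu_k\langle b_k,v_k\rangle$. By (4),
$$\|v_N\|^2\le\|d_m\|^2+2\sum_k\mu_k\|b_k\|\,\|v_k\|.\tag{12}$$

Write $b_k=p_kg_m+\varepsilon q_kd_m$, where $p,q$ are the scalar solutions of the homogeneous equation with $(p_{m-1},p_m)=(1,1)$ and $(q_{m-1},q_m)=(-1,0)$. By (8), both are nonnegative for $k\ge m$. By (3),
$$\varepsilon\sum_k\mu_kp_k=1-p_N\le1,\qquad \varepsilon\sum_k\mu_kq_k=s_m^N-q_N\le\sigma.$$
Therefore
$$\sum_k\mu_k\|b_k\|\le B:=\varepsilon^{-1}\|g_m\|+\sigma\|d_m\|.$$

The same argument applies to every horizon $n\in(m,N]$, with the same $\varepsilon$. The weights $\mu_k$ change, but $v$ and $B$ do not. So by (12), $V=\max_{m-1\le k\le N}\|v_k\|$ satisfies $V^2\le\|d_m\|^2+2BV$, and hence $V\le\|d_m\|+2B$.

Finally, $r_N=-\lambda_{N-1}((D+\varepsilon)v)_N$, so
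$$\|r_N\|\le(2+2\alpha+h)V\le(2+2\alpha+h)\Big((1+2\sigma)\|d_m\|+\frac{2\Lambda}h\|g_m\|\Big).$$
For $\alpha=1/3$ we have $h=1/3$ and $\sigma=1/2$, which gives (7). ∎

## 4. Proofs of Theorems 1 and 2(a)

### Bounds on the increments

Put $S_N=\sum_{k=1}^N\|d_k\|^2$.

Suppose first that $\rho_\infty<1$. This includes the case $\alpha<1/3$. Apply (5) with a fixed $m$ such that $\rho_m<1$. It shows that $\|x_k-z\|$ is bounded and that $\sum_k\|d_k\|^2<\infty$.

Suppose next that $\alpha\le1/3$. Then $s_k^N\le1/2$ and $\rho_1\le2\sigma\le1$. By (6),
$$\|x_N-z\|\le R,\qquad \frac{1-3\alpha}{1-\alpha}\,S_N\le R^2.\tag{13}$$
For $0\le s\le1/2$,
$$\tfrac12\|a\|^2+\tfrac12\|b\|^2-2s\langle a,b\rangle=s\|a-b\|^2+(\tfrac12-s)(\|a\|^2+\|b\|^2)\ge\tfrac14\|a-b\|^2 .$$
Using this in (6), with $d_0=0$, gives
$$\|d_N\|^2+\sum_{k=0}^{N-1}\|d_{k+1}-d_k\|^2\le4R^2.\tag{14}$$
Summation by parts, (13), (14) and Cauchy–Schwarz now give
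$$\begin{aligned}S_N&=\langle d_N,x_N-z\rangle-\sum_{k=0}^{N-1}\langle d_{k+1}-d_k,x_k-z\rangle\\&\le R\Big(\|d_N\|+\sum_{k=0}^{N-1}\|d_{k+1}-d_k\|\Big)\le2R^2\sqrt{N+1}.\end{aligned}\tag{15}$$
The partial sums of a square-summable sequence are $o(\sqrt N)$, so in fact $S_N=o(\sqrt N)$.

By (14), $\|d_{k+1}-d_k\|\to0$. Hence for each fixed $n$,
$$n\|d_k\|\le\|x_{k+n}-x_k\|+o(1)\le2R+o(1)\qquad(k\to\infty).$$
Since $n$ is arbitrary, $\|d_k\|\to0$.

### Convergence

In both cases, $\|x_k-z\|$ is bounded, $\|d_k\|\to0$, and $\rho_m\le1$ for large $m$. By (5),
$$\limsup_N\|x_N-z\|\le\liminf_m\|x_m-z\|,$$
so $\|x_k-z\|$ converges.

Assume $\inf\lambda_k>0$. Then $\|g_k\|\to0$, so $Gg_k\to0$ strongly in $\mathcal H$. Moreover,
$$(x_k-z\,|\,H(x_k-z))\le\langle g_k,x_k-z\rangle\to0.$$
Thus, for every $z\in Z$, the distance from $x_k$ to $z$ converges in the equivalent Hilbert norm defined by $G+H$. Since $Gg_k\in Tx_k$ and $T$ is maximal monotone, every weak sequential cluster point lies in $Z$. Opial's lemma gives weak convergence to a point of $Z$.

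### Last-iterate rates

Let $\alpha\le1/3$ and $1\le m\le N$. Multiply (7) by $\lambda_{m-1}/\Lambda\le1$ and use $\|r_m\|\le\|d_m\|+\frac13\|d_{m-1}\|$:
$$\frac{\lambda_{m-1}}\Lambda\|r_N\|\le24\|d_m\|+6\|d_{m-1}\|.$$
Taking the $\ell^2$ norm over $m$ yields
$$\|r_N\|^2\sum_{k<N}\lambda_k^2\le900\,\Lambda^2S_N.$$
With (13) and (15), this is the bound in Theorem 1(b).

Now let the steps be bounded above and away from zero. If $\alpha=1/3$, then $S_N=o(\sqrt N)$ gives $\|r_N\|^2=o(N^{-1/2})$. If $\rho_\infty<1$, Proposition 5 gives constants $C,m_0$ such that
$$\|r_N\|^2\le C\big(\|d_m\|^2+\|d_{m-1}\|^2\big)\qquad(m_0\le m\le N).$$
Sum over $N/2<m\le N$. Since $\sum_k\|d_k\|^2<\infty$, we obtain $N\|r_N\|^2\to0$.

### The lower bound

Identify $\mathbb R^2$ with $\mathbb C$. Take $G=I$, $Tx=\mathrm i\omega x$ and $x_0=1$, where $\omega>0$ and $\omega^{-2}=9\sum_{k<N}\lambda_k^2$.

By (13), $|x_k|\le1$, so $|d_{k+1}|\le\frac13|d_k|+\omega\lambda_k$. Taking $\ell^2$ norms gives $\frac23S_N^{1/2}\le\frac13$, that is, $S_N\le1/4$. Equality in (6) gives
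$$|x_N|^2=1-Q_{1,N}(d)\ge1-2S_N\ge\tfrac12.$$
Since $|r_N|=\lambda_{N-1}\omega|x_N|$, Theorem 1(c) follows. ∎

## 5. Proof of Theorem 2(b)

For a sequence $t=(t_k)\ge0$, define $X_k(t)\in\mathbb C$ by
$$X_{-1}=X_0=1,\qquad (1+\mathrm it_k)X_{k+1}=X_k+\alpha_k(X_k-X_{k-1}).$$
This is (1) for $T=\mathrm i\omega$ and $t_k=\omega\lambda_k$.

If $t$ has finite support, the increments $\delta_k=X_k-X_{k-1}$ eventually decay geometrically, so $X_\infty(t)=\lim_kX_k(t)$ exists. The equality case of (6) extends to $t_k\ge0$ by continuity. Letting $N\to\infty$ gives
$$|X_\infty(t)|^2=1-Q(\delta),\qquad Q(\xi):=\sum_{k\ge1}|\xi_k|^2-2\sum_{k\ge1}s_k\operatorname{Re}(\xi_k\bar\xi_{k+1}).\tag{16}$$
The form $Q$ is bounded on $\ell^2$.

*Step 1: negative directions with short support.* Choose $c>0$ with $\rho_\infty>1+2c$, and an integer $\ell\ge2\sigma/c$. Given $n$, there is a nonzero finitely supported $\xi\ge0$, supported on indices greater than $n$, with $Q(\xi)\le-2c\|\xi\|_2^2$.

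Partition the integers into intervals $I$ of length $\ell$. On average over the $\ell$ possible offsets,
$$\sum_IQ(\xi\mathbf 1_I)\le Q(\xi)+\frac{2\sigma}\ell\|\xi\|_2^2\le-c\|\xi\|_2^2.$$
Passing to a suitable piece and normalizing, we may assume that $\|\xi\|_2=1$, that $Q(\xi)\le-c$, and that $\xi$ has at most $\ell$ nonzero entries.

*Step 2: an amplifying block.* Put $\zeta_0=0$ and $\zeta_{k+1}=\max\{\xi_{k+1},\alpha_k\zeta_k\}$. Replace the coordinates of $\xi$ by those of $\zeta$, from left to right. As a function of its $(k+1)$st coordinate $w$, the form equals
$$w^2-2w(s_k\zeta_k+s_{k+1}\xi_{k+2})+\text{const}.$$
This is nonincreasing on $[0,\alpha_k\zeta_k]$, because $s_k\ge\alpha_k$. So no replacement increases $Q$. Since $\zeta$ eventually decays geometrically, $Q(\zeta)\le-c$.

Let $e_k=\zeta_{k+1}-\alpha_k\zeta_k\in[0,\xi_{k+1}]$ and $K=\ell/(1-\alpha)$. Then $\|e\|_1\le\ell$ and $\|\zeta\|_1\le K$. Take $t=\tau e$ with $0<\tau\le1/(2K)$. The recursion
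$$\delta_{k+1}=\alpha_k\delta_k-\mathrm i\tau e_kX_{k+1}$$
gives, for any values of $X_n$ and $\delta_n$,
$$\sum_{k>n}|\delta_k|\le\sigma|\delta_n|+K\tau\Big(|X_n|+\sum_{k>n}|\delta_k|\Big).$$
Hence
$$\sum_{k>n}|\delta_k|\le2\sigma|\delta_n|+2K\tau|X_n|.\tag{17}$$

Here $X_n=1$ and $\delta_n=0$, so $\sup_k|X_k-1|\le2K\tau$. The sequence $\delta+\mathrm i\tau\zeta$ satisfies the same recursion with $X_{k+1}$ replaced by $X_{k+1}-1$. Therefore $\|\delta+\mathrm i\tau\zeta\|_1\le2K^2\tau^2$. By (16),
$$|X_\infty(t)|^2\ge1+c\tau^2-O(\tau^3),$$
uniformly in $n$. Fix a small $\tau$. We obtain $\gamma>1$ such that, for every $n$, some finitely supported $t^{(n)}\ge0$ vanishes below $n$ and satisfies $|X_\infty(t^{(n)})|\ge\gamma$.

*Step 3: concatenation.* Let $t\ge0$ have finite support. Then $(X_n(t),\delta_n(t))\to(X_\infty(t),0)$. By linearity and (17),
$$X_\infty(t+t^{(n)})=X_\infty(t)X_\infty(t^{(n)})+o(1)\qquad(n\to\infty).$$
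Adding widely separated blocks therefore makes $|X_\infty|$ arbitrarily large, with $t$ vanishing below any prescribed index.

*Step 4: one operator and one sequence of steps.* Put $n_1=0$, and suppose that $\lambda_k$ is defined for $k<n_j$. By Step 3, choose $t\ge0$ vanishing below $n_j$, and $n_{j+1}>n_j$, with $|X_{n_{j+1}}(t)|>4^j$. Set
$$\lambda_k=1+t_k/\omega_j\qquad(n_j\le k<n_{j+1}).$$
As $\omega_j\downarrow0$, we have $\omega_j\lambda_k\to t_k$ for all $k<n_{j+1}$. We can thus fix $\omega_j\in(0,1]$ with $|X_{n_{j+1}}(\omega_j\lambda)|>4^j$.

On $\ell^2(\mathbb C)$, viewed as a real Hilbert space, take $T=\operatorname{diag}(\mathrm i\omega_j)$ and $x_0=(2^{-j})_{j\ge1}$. The $j$th coordinate of $x_{n_{j+1}}$ has modulus greater than $2^j$. ∎

## 6. Proof of Theorem 3

Normalize $\lambda_k=1$ and $z=0$. Put $\kappa=1-2\sigma\ge0$ and $M_n=\max_{u\ge0}ue^{-n\phi(u)}$. The maximizer $u$ satisfies $nu\phi'(u)=1$, that is, $\kappa u+2\sigma u^2=1/n$. Since $\kappa+2\sigma=1$,
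$$n^{-1}\le u\le n^{-1/2},\qquad n\phi(u)\le1.\tag{18}$$
In this section $N$ is large, all implied constants are absolute, and $\nabla v_k=v_k-v_{k-1}$.

Define
$$E_k(v)=(1-\sigma)\|v_k\|^2+\sigma\|v_k+\nabla v_k\|^2.$$
Expanding as in Lemma 4 gives
$$\frac2{1-\alpha}\langle(Dv)_k,v_k\rangle=\nabla E_k(v)+\kappa\|\nabla v_k\|^2+\sigma\|\nabla^2v_k\|^2.\tag{19}$$
For $\alpha=1/3$, iteration (1) is the two-step backward differentiation formula, and (19) is its classical G-stability identity in the sense of Dahlquist [6].

### Lower bound

As in [7], we use a planar rotation. Let $u$ be the maximizer for $M_N$. Take $T=\mathrm i\omega$, $G=I$ and $x_0=1$, with $\omega=(1-\alpha)\sqrt u=O(N^{-1/4})$.

The characteristic polynomial $(1+\mathrm i\omega)\zeta^2-(1+\alpha)\zeta+\alpha$ has roots
$$\zeta_1=1-\frac{\mathrm i\omega}{1-\alpha}+O(\omega^2),\qquad \zeta_2=\alpha+O(\omega).$$
The initial conditions give $x_k=(1+O(\omega))\zeta_1^k+O(\omega)$, uniformly in $k\ge0$.

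For $v_k=\zeta_1^k$, the left side of (19) vanishes. At $k=0$ this gives
$$(|\zeta_1|^{-2}-1)E_0(v)=\phi\big(|1-\zeta_1^{-1}|^2\big).$$
Here $E_0(v)=1+O(\omega)$ and $|1-\zeta_1^{-1}|^2=u(1+O(\omega))$. So $|\zeta_1|^{-2}=1+(1+O(\omega))\phi(u)$. By (18),
$$|\zeta_1|^{2N}\ge(1-O(\omega))e^{-N\phi(u)},\qquad e^{-N\phi(u)}\ge e^{-1}.$$
Hence
$$|r_N|^2=\omega^2|x_N|^2\ge\big(1-O(N^{-1/4})\big)(1-\alpha)^2M_N.$$

### Upper bound

Consider any problem with $R\le1$. Put
$$e^j_k=\|\nabla^jx_k\|^2,\qquad a_k=E_k(x),\qquad b_k=E_k(d),$$
where the superscript $j$ is an index. By (2), the left side of (19) is nonpositive for both $v=x$ and $v=d$ when $k\ge2$. Thus
$$\nabla a_k\le-\kappa e^1_k-\sigma e^2_k,\qquad \nabla b_k\le-\kappa e^2_k-\sigma e^3_k.\tag{20}$$
By expansion and by convexity, respectively,
$$b_k=e^1_k+\sigma\nabla e^1_k+2\sigma e^2_k,\qquad \|r_k\|^2=(1-\alpha)^2\|d_k+\sigma\nabla d_k\|^2\le(1-\alpha)^2b_k.\tag{21}$$

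*Step 1: discard an initial segment.* The sequence $(b_k)_{k\ge1}$ is nonincreasing, and
$$\tfrac12\|d_k\|^2\le b_k=O\big(\|d_k\|^2+\|d_{k-1}\|^2\big).$$
So (15) gives $b_k=O(k^{-1/2})$ and $\|d_k\|=O(k^{-1/4})$.

Put $m=\lceil N^{4/5}\rceil$, $n=N-m$ and $\eta=N^{-1/5}$. Shift the indices so that time $m$ becomes time $0$. For $k\ge0$ we then have
$$\|x_k\|\le1,\qquad \|\nabla^jx_k\|=O(\eta)\ \ (j=1,2,3),\qquad a_k=e^0_k+O(\eta),\qquad b_k=O(\eta).$$

*Step 2: weights.* Let $u$ be the maximizer for $M_n$. On $[0,n]$ define the nonnegative functions
$$A(t)=(1-t/n)\exp(t\phi(u)),\qquad B(t)=t\phi'(u)\exp(t\phi(u)),\qquad C=\phi'(u)B+\sigma A.$$
Direct computation using $nu\phi'(u)=1$ gives
$$A'=-u^2C,\qquad B'-\kappa A=2uC-\sigma u^2B,\qquad \sigma A+\kappa B=C-2\sigma uB.\tag{22}$$

Call a function $f$ *tame* if $f=O(1)$ and $f'=O(1/n)$ on $[0,n]$. By (18), the functions $nA'$, $uB$ and $nuB'$ are tame. Since $nu\ge1$, so are $B'$ and $uC=-A'/u$.

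Call a sequence *negligible* if its sum over $1\le k\le n$ is $O(\eta)$. Summation by parts shows:
$$f\text{ tame and }w_k=O(\eta)\text{ for }0\le k\le n\quad\Longrightarrow\quad f(k)\nabla w_k\text{ is negligible.}\tag{23}$$

*Step 3: a weighted energy.* Let $V_k=A(k)a_k+B(k)b_k$. Then
$$\nabla V_k=A(k)\nabla a_k+B(k)\nabla b_k+(\nabla A(k))\,a_{k-1}+(\nabla B(k))\,b_{k-1}.$$
The third term equals $A'(k)e^0_k+O(\eta/n)$. By (21), the fourth equals
$$B'(k)\big(e^1_k+\sigma\nabla e^1_k-\nabla b_k+2\sigma e^2_k\big)+O(\eta/n).$$
The two difference terms here are negligible by (23). The term $2\sigma B'(k)e^2_k$ is also negligible. Indeed, $B'=O(\kappa+\sigma u)$, and (20) gives
$$(\kappa+\sigma u)\sum_{k=1}^ne^2_k\le b_0+ua_0=O(\eta).$$

Now sum over $k$, bound the first two terms by (20), and collect coefficients using (22):
$$V_n-V_0\le O(\eta)-\sum_{k=1}^n\big(C(k)\Pi^0_k+\sigma B(k)\Pi^1_k\big),\qquad \Pi^j_k:=e^{j+2}_k-2ue^{j+1}_k+u^2e^j_k.\tag{24}$$

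*Step 4: completing squares.* Put $c^j_k=\langle\nabla^{j+1}x_k,\nabla^jx_k\rangle$, which is $O(\eta)$ for $j=0,1$. Since $\langle\nabla^{j+2}x_k,\nabla^jx_{k-1}\rangle=\nabla c^j_k-e^{j+1}_k$,
$$\Pi^j_k=\|\nabla^{j+2}x_k+u\nabla^jx_{k-1}\|^2-2u\nabla c^j_k+u^2\nabla e^j_k.$$
Substitute this into (24) and drop the squares. The terms $uC\nabla c^0$, $\sigma uB\nabla c^1$ and $\sigma u^2B\nabla e^1$ are negligible by (23). The remaining term $u^2C\nabla e^0=-A'\nabla e^0$ is $O(\eta/n)$. Therefore
$$\frac{b_n}{M_n}=V_n\le V_0+O(\eta)=a_0+O(\eta)\le1+O(\eta).$$

Finally, $M_N\ge M_n\exp(-m\phi(u))\ge M_n\exp(-m/n)$, and $m/n=O(\eta)$. Undoing the shift and using (21), we obtain
$$\|r_N\|^2\le\big(1+O(N^{-1/5})\big)(1-\alpha)^2M_N.$$
This matches the lower bound. The two special cases follow from $M_N\sim1/(e\kappa N)$ for fixed $\kappa>0$, and from $M_N=(eN)^{-1/2}$ for $\alpha=1/3$. ∎

## 7. What remains open

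The boundary case $\rho_\infty=1$ is settled here only for sequences in $[0,1/3]$. The example in Theorem 2(b) is infinite-dimensional and imposes no upper bound on the steps, so the admissible class may be larger in finite dimension or for bounded steps. The constant $900$ is not optimized.
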